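\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\lb}{{\boldsymbol{[}}}
\newcommand{\rb}{{\boldsymbol{]}}}
\newcommand{\reg}{{\bullet}}

\title[The Burnside problem for minimal shifts]{The Burnside problem for the automorphism group of a minimal shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B10 (primary), 20F50, 68R15}
\keywords{minimal subshift, automorphism, block complexity, periodic group}

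\begin{document}

\begin{abstract}
For a minimal subshift whose complexity grows polynomially, the automorphism group is known to be amenable, and its finitely generated torsion free subgroups are known to be virtually nilpotent. We show that torsion changes this picture. We construct a minimal shift $X$ with at most $n^{7+o(1)}$ words of length $n$ such that, if $H$ is the subgroup generated by the shift, then $\Aut(X)/H$ is periodic and has an infinite finitely generated subgroup. In particular, the automorphism group of a minimal shift need not be elementary amenable.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the periodic groups that act by automorphisms on a minimal subshift. Given a finite alphabet $\A$, a {\em subshift} (or {\em shift}) is a closed set $X\subseteq\A^{\Z}$ that is invariant under the left shift $\sigma$, and it is {\em minimal} if every orbit is dense. The homeomorphisms of $X$ commuting with $\sigma$ form a countable group $\Aut(X)$, and we write $H$ for the central subgroup generated by $\sigma$. The {\em complexity} $P_X(n)$ is the number of words of length $n$ that occur in $X$.

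When $X$ is an infinite mixing shift of finite type, $\Aut(X)$ contains every finite group and the free group on two generators, by work of Hedlund~\cite{Hedlund} and of Boyle, Lind and Rudolph~\cite{BLR}. At the other extreme, Cyr and Kra~\cite{CKlinear} and Donoso, Durand, Maass and Petite~\cite{DDMP} showed that $\Aut(X)/H$ is finite when $X$ is minimal and its complexity grows linearly.

Periodic groups, meaning groups in which every element has finite order, appear just beyond linear growth. Cyr and Kra~\cite{CKquad} proved that $\Aut(X)/H$ is periodic for every transitive shift with $\liminf P_X(n)/n^2=0$. Any such conclusion leads to Burnside's question: is the group {\em locally finite}, that is, are its finitely generated subgroups finite? Pavlov and Schmieding~\cite{PS} proved that it is when the complexity is extremely close to linear, and they realized every countable locally finite group as $\Aut(X)/H$ for a minimal shift $X$. For minimal shifts of arbitrary polynomial growth, Cyr and Kra~\cite[Theorem 1.2]{CKstretch} showed that $\Aut(X)$ is amenable and that its finitely generated {\em torsion free} subgroups are virtually nilpotent.

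These results are consistent with the possibility that, for a minimal shift, $\Aut(X)$ is always assembled from finite and abelian groups. To our knowledge, no minimal shift of any complexity was known to admit an infinite finitely generated periodic group of automorphisms. Without minimality, examples are easy to give. The topological full group of a minimal shift $Y$ acts on the sequences of $Y$ with at most one marked site, by moving the mark, and Matte Bon~\cite{MB} showed that such groups can contain the Grigorchuk groups. In a minimal shift there is no lone mark, since every word recurs with bounded gaps. We show that Burnside's question nevertheless has a negative answer:

\begin{theorem}\label{thm:main}
There exists a minimal shift $(X,\sigma)$ with $P_X(n)\leq n^{7+o(1)}$ such that $\Aut(X)/H$ is periodic but not locally finite. More precisely, $\Aut(X)=H\times\Gamma$, where $\Gamma$ is a periodic group containing an infinite finitely generated subgroup $G$. Uncountably many isomorphism classes of groups $G$ arise in this way.
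\end{theorem}

Thus the torsion free hypothesis in~\cite[Theorem 1.2]{CKstretch} cannot be removed, and the local finiteness in~\cite{PS} does not extend to polynomial growth, even when $\Aut(X)/H$ is assumed to be periodic. Chou~\cite{Chou} proved that every periodic elementary amenable group is locally finite. Combining this with the amenability proved in~\cite{CKstretch}, we obtain:

\begin{corollary}
There exists a minimal shift of polynomial growth whose automorphism group is amenable but not elementary amenable.
\end{corollary}

We have not tried to optimize the exponent $7$, and we do not determine whether $\Gamma$ itself is finitely generated.

The idea of the proof is as follows. Nested brackets divide each point of $X$ into {\em cells}. A cell stores one letter, split among three tokens that move inside it, and it can trade this letter with a neighbor only when all three tokens have gathered at one end. A token of a large cell is itself a letter stored in a smaller cell, and so finitely many local rules move the tokens at every level. The group generated by these rules can place the tokens anywhere, and hence is infinite. A single automorphism is far more limited: by a counting argument, there is an arrangement of tokens that its powers never gather. Every arrangement occurs in every cell of the next level. This makes $X$ minimal, and it also means that each point is cut into pieces of bounded length by cells through which the automorphism cannot pass information.

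Several ingredients have precedents. Hochman~\cite{Hochman} used a marker traveling through nested brackets to build automorphisms. Durand and Romashchenko~\cite{DR} make self-simulating systems minimal by exhibiting all local patterns at the next level. Our commutator calculation is in the spirit of Matui's~\cite{Matui} proof of finite generation for commutator subgroups of topological full groups. Nekrashevych~\cite{Nek} also obtains periodic groups by trapping orbits on a line, although his traps are palindromes. The final step, from bounded pieces to finite order, is the finiteness argument of~\cite[Section 3]{CKstretch}.

\section{Construction of the shift}

\subsection{Notation}
Our convention is that $(\sigma x)(i)=x(i+1)$. By the Curtis--Hedlund--Lyndon Theorem~\cite{Hedlund}, every automorphism $\varphi$ has a {\em range} $r$, meaning that $(\varphi x)(i)$ is a fixed function of the word $x(i-r)\cdots x(i+r)$. A sequence $x$ has {\em period $p$ on an interval $J$} if $x(i)=x(i+p)$ whenever $i,i+p\in J$. In this case $\varphi x$ has period $p$ on the interval obtained by removing $r$ points from each end of $J$. We write $\Sym(M)$ and $\Alt(M)$ for the symmetric and alternating groups on $\{1,\dots,M\}$, and let them act on triples entry by entry.

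\subsection{Cells}
Set
$$
\Lambda:=\{(0,0)\}\cup\bigl(\{1,2,3\}\times\Z/4\Z\bigr)\subset(\Z/4\Z)^2,
\qquad \A:=\Lambda\cup\{\,\lb\,,\,\rb\,\}.
$$
We abbreviate $(0,0)$ to $0$. For $\lambda=(a,b)\in\Lambda$, define three nonzero elements of $\Lambda$ by
$$
\lambda^1:=(1,a),\qquad\lambda^2:=(2,b),\qquad\lambda^3:=(3,a+b).
$$
Note that {\em any two of $\lambda^1,\lambda^2,\lambda^3$ determine $\lambda$}.

The construction depends on integers $m_1,m_2,\ldots\geq100$, which are chosen in Section~\ref{sec:admissible}. A {\em register} is a single letter from $\Lambda$, and its {\em status} is that letter.

\begin{definition}\label{def:cell}
A {\em cell of level $k$}, or {\em $k$-cell}, is a word $\lb\, w_1w_2\cdots w_{M_k}\rb$ whose {\em slots} $w_i$ are registers or cells of lower level, subject to the following conditions.
\begin{enumerate}[(i)]
\item The slots of a $1$-cell are $11$ registers. Writing $\reg$ for a register and $C_j$ for any $j$-cell, the slots of a $(k+1)$-cell are
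$$
\reg^6\,C_1\,\reg\, C_2\,\reg\cdots C_{k-1}\,\reg\,
\underbrace{C_k\,\reg\, C_k\,\reg\cdots\reg\, C_k}_{m_k\text{ cells}}
\,\reg\, C_{k-1}\cdots\reg\, C_2\,\reg\, C_1\,\reg^6 .
$$
The marked subword is the {\em core} of the cell. (For $k=1$, the slots are the core and six registers on each side.)
\item There are $\lambda\in\Lambda$ and a triple $u=(u_1,u_2,u_3)$ of distinct indices such that $w_{u_i}$ has status $\lambda^i$ for $i=1,2,3$, and all other slots have status $0$. We call $\lambda$ the {\em status} of the cell, $u$ its {\em position}, and the slots $w_{u_i}$ its {\em tokens}.
\end{enumerate}
A register or cell of status $0$ is {\em blank}.
\end{definition}

The status and position of a cell are determined by the word. A cell begins with a bracket and ends with the matching bracket. Hence the only cells occurring as subwords of a cell are those given by the recursive definition, and distinct occurrences of $k$-cells are disjoint.

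Let $N_k$ be the length of a $k$-cell, and set $p_k:=N_k+1$ and $R_k:=7+p_1+\dots+p_{k-1}$. Then $p_1=14$ and $p_{k+1}=2R_k+m_kp_k$, and so
\begin{equation}\label{eq:sizes}
p_{k+1}\geq100p_k,\qquad R_{k+1}\leq2p_k,\qquad R_k\leq p_k/2.
\end{equation}

\begin{lemma}\label{lem:gaps}
Let $D$ be a cell of level greater than $k$. The first and last $k$-cells in $D$ are slots of $D$, and each is $R_k$ letters from an end of $D$. If $C$ and $C'$ are consecutive $k$-cells in $D$, then $D$ has a subword $D_1\reg D_2$, with $D_1$ and $D_2$ cells of level at least $k$, such that $C$ is the last $k$-cell in $D_1$ and $C'$ is the first in $D_2$. In particular, at most $2R_k+1$ letters separate $C$ from $C'$. If only one letter does, then both lie in the core of the same $(k+1)$-cell.
\end{lemma}
\begin{proof}
The first statement is immediate from the definition. For the others, consider the smallest cell containing $C$ and $C'$. Its slots of level at least $k$ are separated only by single registers, and each contains a $k$-cell (possibly itself). Thus $C$ and $C'$ lie in two neighboring slots of this kind. Two such neighboring slots both have level $k$ only in the core of a $(k+1)$-cell.
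\end{proof}

The {\em skeleton} of a cell is the list of the positions of the cell and of all cells inside it. Let $\Sigma_k$ be the set of skeletons of $k$-cells, and let $U_k$ be the set of triples of distinct elements of $\{1,\dots,M_k\}$. We write a skeleton as $\theta=(e,u)$, where $u\in U_k$ is the position and the {\em environment} $e$ lists the skeletons of those slots that are cells. By induction on the level, the positions in a skeleton can be prescribed arbitrarily, and for each $\theta\in\Sigma_k$ and $\lambda\in\Lambda$ there is exactly one cell $W(\theta,\lambda)$ with skeleton $\theta$ and status $\lambda$.

\subsection{Local rules}
We define the following operations on a cell, each performed simultaneously at all places where it applies.
\begin{itemize}
\item For $s\in\Sym(6)$, the rule $\alpha_s$ permutes the six letters following each opening bracket by $s$, and the rule $\beta_s$ permutes the six letters preceding each closing bracket by $s$.
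\item The rule $\tau$ replaces each subword $\mu\,\lb\,\lambda^1\lambda^2\lambda^3$, where $\lambda,\mu\in\Lambda$, by $\lambda\,\lb\,\mu^1\mu^2\mu^3$.
\item The rule $\tau'$ replaces each subword $\lambda^1\lambda^2\lambda^3\,\rb\,\mu$, where $\lambda,\mu\in\Lambda$, by $\mu^1\mu^2\mu^3\,\rb\,\lambda$.
\end{itemize}
For each rule, the subwords being altered are disjoint. The rules $\tau$ and $\tau'$ are involutions, and they do nothing at the outermost brackets.

\begin{lemma}\label{lem:rules}
Each rule takes a cell to a cell of the same level and status, and changes its skeleton as follows.
\begin{enumerate}[(i)]
\item The rule $\alpha_s$ (respectively, $\beta_s$) applies $s$ to the position of every cell, where $s$ is viewed as a permutation of the first (respectively, last) six slots.
\item To the position of every cell $D$, the rule $\tau$ applies the transpositions $(i-1\ \ i)$ for all $i$ such that the $i^{th}$ slot of $D$ is a cell with position $(1,2,3)$.
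\item To the position of every cell $D$, the rule $\tau'$ applies the transpositions $(i\ \ i+1)$ for all $i$ such that the $i^{th}$ slot of $D$ is a cell, of level $j$ say, with position $(M_j-2,M_j-1,M_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on the level and treat $\tau$, the other cases being similar. Suppose the $i^{th}$ slot of $D$ is a cell $C$. By induction, the replacements contained in $C$ change its skeleton as described and preserve its status, and they do not touch its first five slots. A replacement is made at the opening bracket of $C$ exactly when $C$ has position $(1,2,3)$. Its effect is to exchange the status of $C$ with that of the register in slot $i-1$, without altering the skeleton of $C$. Thus the statuses of the slots of $D$ are permuted by the stated transpositions, and the status of $D$ is unchanged.
\end{proof}

Let $F:=\Sym(6)*\Sym(6)*\Z/2\Z*\Z/2\Z$, with the four factors acting on cells by the four kinds of rules. By Lemma~\ref{lem:rules}, $F$ acts on each $\Sigma_k$ so that $fW(\theta,\lambda)=W(f\theta,\lambda)$. Moreover, this action has the form
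\begin{equation}\label{eq:skew}
f(e,u)=(fe,\pi_{f,e}\,u),\qquad\pi_{f,e}\in\Sym(M_k),
\end{equation}
where $f$ acts on the environment $e$ entry by entry. In particular, a cell of skeleton $\theta$ inside a larger cell also acquires the skeleton $f\theta$, although its status may change.

\subsection{Admissible cells}\label{sec:admissible}
We now choose the integers $m_k$, together with environments $e_k$ of level $k$. Once $e_k$ is chosen, we set
$$
E_k:=Fe_k,\qquad\Omega_k:=E_k\times U_k,\qquad\omega_k:=\bigl(e_k,(1,2,3)\bigr),\qquad K_k:=\prod_{j\leq k}|\Omega_j|!\,.
$$
By~\eqref{eq:skew}, the set $\Omega_k\subseteq\Sigma_k$ is invariant under $F$.

Let $e_1$ be the empty environment. Given $e_1,\dots,e_k$, list the elements of $\Omega_k$ as $\theta_1=\omega_k,\theta_2,\dots,\theta_t$, and choose any multiple $L_k$ of $3$ with
\begin{equation}\label{eq:L}
L_k\geq K_k^{\,k}.
\end{equation}
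(Thus $L_k\geq100$.) Set $m_k:=(t+2)L_k$. Let $e_{k+1}$ assign the skeleton $\omega_j$ to both slots of level $j$, for each $j<k$, and assign to the cells of the core the sequence
$$
\underbrace{\theta_1,\dots,\theta_1}_{2L_k},\ \underbrace{\theta_2,\dots,\theta_2}_{L_k},\ \dots,\ \underbrace{\theta_t,\dots,\theta_t}_{L_k},\ \underbrace{\theta_1,\dots,\theta_1}_{L_k}.
$$
We call the corresponding $t+1$ subwords of the core its {\em runs}. Since $fe_{k+1}$ depends only on the permutations that $f$ induces on $\Omega_1,\dots,\Omega_k$, we have
\begin{equation}\label{eq:E}
|E_{k+1}|\leq K_k.
\end{equation}

A $k$-cell is {\em admissible} if its skeleton lies in $\Omega_k$. Every cell inside an admissible cell is admissible. In an admissible $(k+1)$-cell, the cells of a run share one skeleton, consecutive runs have different skeletons, and every $\theta\in\Omega_k$ is the skeleton of some run. As there are only three tokens, each run of skeleton $\theta$ contains the word
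$$
Y(\theta):=W(\theta,0)\,0\,W(\theta,0)\,0\,W(\theta,0).
$$

\begin{definition}
Let $X$ be the set of all $x\in\A^{\Z}$ such that every subword of $x$ occurs in a blank admissible cell.
\end{definition}

\begin{lemma}\label{lem:minimal}
The set $X$ is a nonempty minimal shift in which every blank admissible cell occurs. The local rules define a homomorphism $F\to\Aut(X)$, and $f$ lies in its kernel if and only if $f$ acts trivially on every $\Omega_k$.
\end{lemma}
\begin{proof}
Each blank admissible $k$-cell occurs in each admissible $(k+1)$-cell, at least $R_k$ letters from its ends. Therefore $X$ is nonempty, and every word of $X$ occurs in blank admissible cells arbitrarily far from their ends. By Lemma~\ref{lem:gaps} and~\eqref{eq:sizes}, for $x\in X$ and $k\geq1$,
\begin{equation}\label{eq:syndetic}
\text{every interval of length $3p_k$ contains a $k$-cell of $x$.}
\end{equation}
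So every $x\in X$ contains every blank admissible cell, and $X$ is minimal.

Away from the ends of a cell, the rules are given by sliding block codes. Since they are invertible and preserve the set of blank admissible cells, they define automorphisms of $X$. If $f$ acts trivially on every $\Omega_k$, then it fixes every admissible cell and so acts trivially on $X$. Conversely, each $\theta\in\Omega_k$ is the skeleton of a cell of some $x\in X$, and the corresponding cell of $fx$ has skeleton $f\theta$.
\end{proof}

We denote the image of $F$ in $\Aut(X)$ by $G$. This group is finitely generated.

\subsection{Complexity}

\begin{lemma}\label{lem:complexity}
The shift $X$ satisfies $P_X(n)\leq n^{7+o(1)}$.
\end{lemma}
\begin{proof}
Given a large $n$, choose $k$ with $N_k\leq10n<N_{k+1}$, and write $A\lesssim B$ for $A\leq n^{o(1)}B$. We have $k\lesssim1$, and $K_{k-1}\lesssim1$ by~\eqref{eq:L}. Together with~\eqref{eq:E}, this gives
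$$
|\Omega_1|\cdots|\Omega_k|\leq K_{k-1}^2M_k^3\lesssim N_k^3.
$$
If $n\geq L_k$, then moreover $K_k\lesssim1$ and $m_k\lesssim n$. We count the words of length $n$ in two cases.

\medskip

\noindent{\em Case 1}: The word lies in the core of a $(k+1)$-cell. It meets $O(n/N_k)$ slots, and it is determined by its offset relative to the $k$-cells, the skeletons of the $k$-cells that it meets, and the locations and statuses of the tokens that it meets. There are $p_k$ offsets and $O((n/N_k)^3)$ possibilities for the tokens. If $n<L_k$, the word meets at most two runs, and so the number of possibilities for the skeletons is $O(|\Omega_k|^2n/N_k)\lesssim N_k^5n$. If $n\geq L_k$, this number is at most $|E_{k+1}|m_k\lesssim n$. Hence the number of words in this case is
$$
\lesssim N_k\cdot(n/N_k)^3\cdot N_k^5n=N_k^3n^4\lesssim n^7.
$$

\medskip

\noindent{\em Case 2}: The word meets the gap between the cores of two consecutive $(k+1)$-cells. Let $D_1\reg D_2$ be the subword that Lemma~\ref{lem:gaps} associates to these two cells, and let $D$ be the first $(k+1)$-cell in $D_2$. The gap has length $O(N_k)$ and each core is longer than $n$. Thus the word lies, at one of $O(n)$ offsets, in a word $v_1\reg v_2$, where $v_2$ is the prefix of $D_2$ that ends $n$ letters into the core of $D$, and $v_1$ is the analogous suffix of $D_1$. By symmetry, it suffices to show that the number of possibilities for $v_2$ is $\lesssim n^3$.

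There are two possible bracket patterns for $v_2$, according to whether $D=D_2$. If $D_2$ has level $j$ and environment $fe_j$, then $D$ has environment $fe_{k+1}$. Consider the cells of level at most $k$ that are slots of $D_2$ or of $D$ and that meet $v_2$. If $n<L_k$, their skeletons are determined by $f\omega_1,\dots,f\omega_k$. If $n\geq L_k$, they are determined by the action of $f$ on $\Omega_1,\dots,\Omega_k$. In both situations the number of possibilities is $\lesssim N_k^3$. It remains to specify the tokens among the $O(k)$ slots of $D_2$ that precede $D$, and among the $O(k+n/N_k)$ slots of $D$ that meet $v_2$. The number of ways to do so is $\lesssim(n/N_k)^3$, as required.
\end{proof}

\section{Automorphisms of the shift}

\subsection{The group $G$ is infinite}
Each rule acts at all levels at once. We show that suitable products of the rules act at only one level.

\begin{proposition}\label{prop:infinite}
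The group $G$ contains a copy of $\bigoplus_{k\geq1}\Alt(M_k)$.
\end{proposition}
\begin{proof}
We work with the set $\Sigma:=\bigcup_k\Sigma_k$ of all skeletons, admissible or not. Let $\widehat G$ be the group of permutations of $\Sigma$ induced by $F$. The group $\Pi:=\prod_j\Sym(M_j)$ also acts on $\Sigma$, with the $j^{th}$ factor acting on the positions of all $j$-cells, and we regard each $\Sym(M_j)$ as a subgroup of $\Pi$. A nontrivial element of $\Pi$ moves some point of $\bigcup_k\Omega_k$, and so $\Pi\cap\widehat G$ embeds in $G$ by Lemma~\ref{lem:minimal}. It therefore suffices to show that $\Alt(M_k)\subseteq\widehat G$ for every $k$.

For $V\subseteq U_k$, let $T_k(V)$ be the permutation of $\Sigma$ that applies to the position of every cell $D$ the transpositions $(i-1\ \ i)$, for all $i$ such that the $i^{th}$ slot of $D$ is a $k$-cell with position in $V$. This map reads only positions of level $k$ and changes only positions of higher level. The transpositions belonging to different slots of $D$ are disjoint and fix the first five slots. It follows that
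\begin{equation}\label{eq:T}
T_k(V)\,T_k(V')=T_k(V\triangle V'),\qquad\gamma\,T_k(V)\,\gamma^{-1}=T_k(\gamma V)\quad\text{for }\gamma\in\Sym(M_k).
\end{equation}
It also follows that the involutions $\tau_j:=T_j(\{(1,2,3)\})$ commute with each other. By Lemma~\ref{lem:rules}, their product is $\tau$ (only finitely many of them act on a given skeleton).

Set $S_k:=T_k(U_k)$, and define $S_k'$ in the same way using the transpositions $(i\ \ i+1)$. The maps $S_k$, $S_k'$, $\alpha_s$ and $\beta_s$ all belong to $\Pi$. We prove by induction on $k$ that $\widehat G$ contains $\Alt(M_k)$, $S_k$ and $S_k'$. Let $Q\subseteq\Pi\cap\widehat G$ be the group generated by all $\alpha_s$ and $\beta_s$, and by the $S_j$ and $S_j'$ with $j<k$.

\medskip

\noindent{\em Step 1}: The projection of $Q$ to $\Sym(M_k)$ is onto. Indeed, for $2\leq i<M_k$, some generator of $Q$ exchanges the slots $i$ and $i+1$ of a $k$-cell and fixes slot $1$. So the stabilizer of slot $1$ in the projection is transitive on the other slots. The projection also contains $(1\ 2)$, and hence it contains every transposition $(1\ i)$.

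\medskip

\noindent{\em Step 2}: The group $Q\cap\Sym(M_k)$ is nontrivial. If $k=1$, take the commutator of $\alpha_{(5\,6)}$ and $\beta_{(1\,2)}$. At level $1$ these are the transpositions $(5\ 6)$ and $(6\ 7)$, while at higher levels they are disjoint. If $k\geq2$, consider $S_{k-1}S_{k-1}'$. It is trivial at levels below $k$. At level $k$ it is a cycle of length $2m_{k-1}+1$, supported on the core and the two adjacent registers. At each higher level it is a product of two disjoint $3$-cycles. Thus its cube is a nontrivial element of $\Sym(M_k)$.

By Step 1, the group $Q\cap\Sym(M_k)$ is normal in $\Sym(M_k)$. Since $M_k\geq11$, it contains $\Alt(M_k)$.

\medskip

\noindent{\em Step 3}: The maps $S_k$ and $S_k'$ belong to $\widehat G$. Let $\rho:=(1\ 2)(4\ 5)\in\Alt(M_k)$. Then $\rho$ commutes with $\tau_j$ for all $j\neq k$. For $j<k$ this is because $\tau_j$ fixes the first five slots of a $k$-cell, and for $j>k$ it is because $\tau_j$ neither reads nor changes positions of level $k$. By~\eqref{eq:T},
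$$
\rho\,\tau\,\rho\,\tau=\rho\,\tau_k\,\rho\,\tau_k=T_k\bigl(\{(1,2,3),(2,1,3)\}\bigr)\in\widehat G.
$$
Conjugating by $\Alt(M_k)$, we obtain $T_k(\{(a,b,c),(b,a,c)\})\in\widehat G$ for every $(a,b,c)\in U_k$. These two element sets partition $U_k$, and so $S_k\in\widehat G$. The same argument with $\tau'$ and the last five slots shows that $S_k'\in\widehat G$.
\end{proof}

\subsection{Automorphisms and brackets}
For $x\in X$, let $\bar x$ be the sequence obtained by replacing every letter of $\Lambda$ with $\reg$. Define
$$
\Gamma:=\{\varphi\in\Aut(X)\colon\overline{\varphi x}=\bar x\text{ for all }x\in X\}.
$$
This is a subgroup of $\Aut(X)$ containing $G$. To compare it with $\Aut(X)$, we locate the cores by their periodicity.

\begin{lemma}\label{lem:periodic}
Suppose $k\geq2$ and $x\in X$ has period $p_k$ on an interval $J$ with $|J|\geq10p_k$. Then there is a $(k+1)$-cell of $x$ such that every point of $J$ is within distance $p_{k-1}$ of its core, and $J$ contains at least $|J|/p_k-2$ cells from a single run of this core.
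\end{lemma}
\begin{proof}
By~\eqref{eq:syndetic}, $J$ contains a $k$-cell. Its translates by multiples of $p_k$ that lie in $J$ are copies of the same cell, and there are at least $|J|/p_k-2$ of them. They are separated by single letters, and so they lie in one core by Lemma~\ref{lem:gaps}. As they have the same skeleton, they lie in one run.

If the last of these translates is not the last cell of the core, then $J$ ends inside the core. Otherwise it is followed in $x$ by a register and a $(k-1)$-cell, and these $p_{k-1}$ letters contain equally many opening and closing brackets. In the periodic continuation, it is followed by a register and a proper prefix of a $k$-cell, which has more opening brackets than closing ones. So $J$ extends fewer than $p_{k-1}$ letters past the core. The left end is treated in the same way.
\end{proof}

\begin{proposition}\label{prop:brackets}
For every $\varphi\in\Aut(X)$, there exists $a\in\Z$ such that $\sigma^a\varphi\in\Gamma$.
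\end{proposition}
\begin{proof}
The tokens of $W(\omega_{k+1},0)$ are its first three registers. Thus all slots in its core are blank, each of its runs has period $p_k$, and the first cell of its core is $W(\omega_k,0)$. Nesting these cells in this way, we obtain $x\in X$ and intervals $D_1\subset D_2\subset\cdots$ with union $\Z$ such that $x$ reads $W(\omega_k,0)$ on $D_k$.

Let $r$ be a range of $\varphi$, set $y:=\varphi x$, and take $k\geq2$ with $p_{k-1}\geq r$. Let $I$ be the interval occupied by the core of the cell on $D_{k+1}$. Let $J$ and $J'$ be the intervals occupied by its first and last runs, with $r$ points removed from each end. Then $y$ has period $p_k$ on both $J$ and $J'$.

By Lemma~\ref{lem:periodic}, $J$ contains at least $2L_k-3>L_k$ cells from one run of $y$, and this can only be the first run of its core. Write this core as $I+a_k$. Comparing the first runs of the two cores gives $|a_k|\leq3p_k$. Hence $J'$ overlaps $I+a_k$ in more than $p_k$ points, and so the core that Lemma~\ref{lem:periodic} associates to $J'$ is also $I+a_k$. Both $J$ and $J'$ therefore lie within distance $p_{k-1}$ of $I+a_k$. Since they reach to within $r$ of the two ends of $I$, we conclude that
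$$
|a_k|\leq r+p_{k-1}\leq2p_{k-1}.
$$

Thus for all large $k$, the point $y$ has a $(k+1)$-cell on $D_{k+1}+a_k$. In particular, it has $k$-cells on both $D_k+a_k$ and $D_k+a_{k-1}$. These intervals overlap by~\eqref{eq:sizes}, and so $a_k=a_{k-1}$. If $a$ is the eventual value of $a_k$, then $\overline{\sigma^a\varphi x}$ and $\bar x$ agree on every $D_k$, and hence are equal. The orbit of $x$ is dense, and so $\sigma^a\varphi\in\Gamma$.
\end{proof}

\subsection{The group $\Gamma$ is periodic}
If $\varphi\in\Gamma$, then the cells of $x$ and of $\varphi x$ occupy the same intervals. We first show that, on the cells of a core, $\varphi$ changes skeletons in the same way as some element of $F$.

\begin{lemma}\label{lem:imitate}
Suppose $\varphi\in\Gamma$ has range $r$ and $N_k\geq r$. Then there exists $f\in F$ with the following property: if $x\in X$ and a $k$-cell of $x$ in the core of a $(k+1)$-cell has skeleton $\theta$, then the corresponding cell of $\varphi x$ has skeleton $f\theta$.
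\end{lemma}
\begin{proof}
Let $\theta\in\Omega_k$. Since $r\leq N_k$, the cell that $\varphi$ writes in place of the middle cell of $Y(\theta)$ does not depend on the occurrence of $Y(\theta)$. Denote its skeleton by $\varphi_k(\theta)$. Every run of skeleton $\theta$ in $x$ contains $Y(\theta)$, and all cells of the corresponding run of $\varphi x$ have the same skeleton. So they all have skeleton $\varphi_k(\theta)$.

Apply this to a $(k+1)$-cell with environment $e_{k+1}$. Its image is admissible, and hence has environment $fe_{k+1}$ for some $f\in F$. Every $\theta\in\Omega_k$ appears in the core of $e_{k+1}$, and so $\varphi_k(\theta)=f\theta$ for all $\theta\in\Omega_k$.
\end{proof}

The next lemma shows that the powers of one element cannot always gather the tokens.

\begin{lemma}\label{lem:apart}
Suppose $f\in F$ and $B_0\subseteq\{1,\dots,M_k\}$. Set $c:=|B_0||E_k|$ and assume that $M_k\geq2c^3+3$. Then there exists $\theta\in\Omega_k$ such that, for every $n\geq0$, at most one entry of the position of $f^n\theta$ lies in $B_0$.
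\end{lemma}
\begin{proof}
Let $q\leq|E_k|$ be the period of $e_k$ under $f$. By~\eqref{eq:skew}, there are permutations $\pi_i\in\Sym(M_k)$ with $f^i(e_k,u)=(f^ie_k,\pi_iu)$ for all $u\in U_k$. Setting $\pi:=\pi_q$, we have
$$
f^{nq+i}(e_k,u)=(f^ie_k,\pi_i\pi^nu).
$$
Let $B:=\bigcup_{0\leq i<q}\pi_i^{-1}B_0$, so that $|B|\leq c$. It suffices to find $u\in U_k$ such that, for every $n$, at most one entry of $\pi^nu$ lies in $B$.

At most $c$ cycles of $\pi$ meet $B$. If each of them has length at most $2c^2$, then at least three slots lie outside these cycles, and we take them as the entries of $u$. Otherwise, a cycle of length $\ell>2c^2$ meets $B$. Identify it with $\Z/\ell\Z$ so that $\pi$ acts by adding $1$, and let $\Delta$ be the set of differences of elements of $B$ in this cycle. Then $0\in\Delta=-\Delta$ and $|\Delta|\leq c^2$. Choose $u_1:=0$, $u_2\notin\Delta$, and $u_3\notin\Delta\cup(u_2+\Delta)$. No difference of two of these entries lies in $\Delta$, and so they are distinct and no power of $\pi$ takes two of them into $B$.
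\end{proof}

\begin{proposition}\label{prop:periodic}
Every $\varphi\in\Gamma$ has finite order.
\end{proposition}
\begin{proof}
Let $r$ be a range of $\varphi$. By~\eqref{eq:L} and~\eqref{eq:E}, we can choose $k$ such that $N_k\geq2r$ and $M_k\geq2(2r|E_k|)^3+3$. Let $f$ be given by Lemma~\ref{lem:imitate}. Let $B_0$ be the set of indices of the slots of a $k$-cell that contain one of its first $r$ or last $r$ letters. Then $|B_0|\leq2r$, and we let $\theta$ be given by Lemma~\ref{lem:apart}.

Call an interval a {\em wall} of $x\in X$ if it is occupied by a $k$-cell of skeleton $\theta$ lying in the core of a $(k+1)$-cell. By Lemma~\ref{lem:imitate}, the restriction of $\varphi^nx$ to a wall of $x$ is a cell of skeleton $f^n\theta$ for every $n\geq0$.

We claim that, for each $n$, the restriction of $\varphi^nx$ to a wall determines the restriction of $\varphi^{n+1}x$ to that wall. It certainly determines all but the first $r$ and last $r$ letters. By the choice of $\theta$, at least two tokens of the new cell avoid these letters. If the new cell has status $\lambda$, we thus know two of $\lambda^1,\lambda^2,\lambda^3$, and so we know $\lambda$. The new cell is then $W(f^{n+1}\theta,\lambda)$, proving the claim.

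Now let $J$ be an interval that begins with a wall of $x$ and ends with the next wall. Since walls have length greater than $r$, the claim and induction on $n$ show that
$$
(\varphi^nx)|_J=\Phi_n(x|_J),
$$
where $\Phi_n$ is a length preserving map on words that depends on neither $x$ nor $J$. Every $(k+1)$-cell contains a wall, and so by~\eqref{eq:syndetic} these intervals $J$ cover $\Z$ and have uniformly bounded length. Hence there are only finitely many words $x|_J$, and only finitely many possibilities for $\Phi_n$ on this set of words. It follows that $\Phi_n=\Phi_{n'}$ for some $n\neq n'$, and so $\varphi^n=\varphi^{n'}$.
\end{proof}

We can now assemble these results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:minimal} and~\ref{lem:complexity}, the shift $X$ is minimal and $P_X(n)\leq n^{7+o(1)}$. The group $\Gamma$ is periodic by Proposition~\ref{prop:periodic}, and its finitely generated subgroup $G$ is infinite by Proposition~\ref{prop:infinite}. In particular $X$ is infinite, so that $\sigma$ has infinite order and $H\cap\Gamma$ is trivial. Since $H$ is central, Proposition~\ref{prop:brackets} gives $\Aut(X)=H\times\Gamma$.

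It remains to count the groups $G$. There are infinitely many choices of $L_k$ at each stage, and hence uncountably many sequences $(m_k)$. The proof of Proposition~\ref{prop:infinite} represents $S_kS_k'$ by an element of $F$ that depends only on $m_1,\dots,m_{k-1}$. By the description in Step 2, and because $3$ divides $m_k$, the image of this element in $G$ has order $3(2m_k+1)$. Therefore distinct sequences $(m_k)$ give distinct kernels for the map $F\to G$. There are only countably many homomorphisms from $F$ to a given countable group, and so the groups $G$ fall into uncountably many isomorphism classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph. The automorphism group of a shift of finite type. {\em Trans. Amer. Math. Soc.} {\bf 306} (1988), 71--114.

\bibitem{Chou} C. Chou. Elementary amenable groups. {\em Illinois J. Math.} {\bf 24} (1980), 396--407.

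\bibitem{CKlinear} V. Cyr and B. Kra. The automorphism group of a shift of linear growth: beyond transitivity. {\em Forum Math. Sigma} {\bf 3} (2015), e5.

\bibitem{CKquad} V. Cyr and B. Kra. The automorphism group of a shift of subquadratic growth. {\em Proc. Amer. Math. Soc.} {\bf 144} (2016), 613--621.

\bibitem{CKstretch} V. Cyr and B. Kra. The automorphism group of a minimal shift of stretched exponential growth. {\em J. Mod. Dyn.} {\bf 10} (2016), 483--495.

\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite. On automorphism groups of low complexity subshifts. {\em Ergodic Theory Dynam. Systems} {\bf 36} (2016), 64--95.

\bibitem{DR} B. Durand and A. Romashchenko. The expressiveness of quasiperiodic and minimal shifts of finite type. {\em Ergodic Theory Dynam. Systems} {\bf 41} (2021), 1086--1138.

\bibitem{Hedlund} G. A. Hedlund. Endomorphisms and automorphisms of the shift dynamical system. {\em Math. Systems Theory} {\bf 3} (1969), 320--375.

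\bibitem{Hochman} M. Hochman. Non-expansive directions for $\Z^2$ actions. {\em Ergodic Theory Dynam. Systems} {\bf 31} (2011), 91--112.

\bibitem{MB} N. Matte Bon. Topological full groups of minimal subshifts with subgroups of intermediate growth. {\em J. Mod. Dyn.} {\bf 9} (2015), 67--80.

\bibitem{Matui} H. Matui. Some remarks on topological full groups of Cantor minimal systems. {\em Internat. J. Math.} {\bf 17} (2006), 231--251.

\bibitem{Nek} V. Nekrashevych. Palindromic subshifts and simple periodic groups of intermediate growth. {\em Ann. of Math. (2)} {\bf 187} (2018), 667--719.

\bibitem{PS} R. Pavlov and S. Schmieding. Local finiteness and automorphism groups of low complexity subshifts. {\em Ergodic Theory Dynam. Systems} {\bf 43} (2023), 1980--2001.

\end{thebibliography}

\end{document}
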